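\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{mytheorem}{Theorem}
\newtheorem{mycorollary}[mytheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremtube}{Theorem~\ref{thm:tube}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\hp}{\mathcal{H}^p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Poincar\'e duality angles]{Sharp bounds and asymptotics for Poincar\'e duality angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Poincar\'e duality angles of a Riemannian manifold with boundary record the relative position of its Dirichlet and Neumann harmonic fields. Shonkwiler computed them for two families of domains, in complex projective spaces and in Grassmannians. This paper shows that his formulas are equality cases of an isoperimetric inequality. On every compact oriented symmetric space it determines the infimum of the angles over all domains of a given volume, and it gives sharp lower bounds on all K\"ahler manifolds and on arbitrary closed manifolds.

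The paper also settles Shonkwiler's conjecture on the complement of a thin tube around a submanifold. The conjecture is false: the angles need not tend to zero, and those that do may decay only logarithmically. For every closed oriented manifold and every submanifold of codimension at least two, the limit of each angle is found, together with the exact rate and leading coefficient when the limit is zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact oriented Riemannian manifold with non-empty boundary. The groups $H^p(M;\R)$ and $H^p(M,\partial M;\R)$ are represented by the spaces $\hp_N(M)$ and $\hp_D(M)$ of closed and co-closed $p$-forms satisfying Neumann and Dirichlet conditions. Without a boundary these two spaces would be the same. DeTurck and Gluck showed that, with a boundary, each splits into a part orthogonal to the other space and an ``interior'' part, and that the principal angles between the two interior parts are acute (see \cite[Section 2.1]{Sh}). These are the \emph{Poincar\'e duality angles} in dimension $p$. They will be listed as $\theta_1\le\dots\le\theta_\ell$.

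Shonkwiler \cite{Sh} proposed that the angles measure how far $M$ is from being closed, and computed them in two cases. The first is $\CP^n$ with a ball of radius $r$ removed. The second is the oriented Grassmannian $G_2\R^{n+2}$ with the $r$-neighborhood of $G_1\R^{n+1}$ removed. By \cite[Theorems 1 and 2]{Sh}, in each even dimension $p$ strictly between $0$ and $m=2n$ there is one angle, and
\begin{equation}\label{eqn:sh}
\cos\theta=\frac{1-s}{\sqrt{(1+s)^2+\frac{(m-2p)^2}{p(m-p)}\,s}},
\end{equation}
where $s=\sin^{2n}r$ in the first case and $s=\sin^n r$ in the second.

In both cases $s$ is the fraction of the volume that was removed. The first purpose of this paper is to show that this is no accident: \eqref{eqn:sh} is the extreme case of an inequality which holds for holes of any shape.

Throughout, $X^m$ is a closed, connected, oriented Riemannian manifold, $1\le p\le m-1$, and $\cH=\hp(X)$ is the space of harmonic $p$-forms. A \emph{domain} is a compact $m$-dimensional submanifold $M\subset X$ with smooth non-empty boundary. Its complement is $\Omega=X-M$, and $M$ \emph{omits the fraction} $s=\vol\Omega/\vol X$. Put
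\[
\Theta(\kappa,s):=\arctan\frac{\sqrt{s/\kappa}}{1-s}.
\]
The angle in \eqref{eqn:sh} is $\Theta\big(p(m-p)/m^2,s\big)$.

\begin{mytheorem}\label{thm:sym}
Suppose that $\cH\ne0$ and that all harmonic $p$-forms on $X$ are parallel, as they are when $X$ is a symmetric space. Let
\[
\kappa:=\max\big\{\,|\iota_v\omega|^2\,|v^\flat\wedge\omega|^2 : v\in TX,\ \omega\in\cH,\ |v|=|\omega|=1\big\}.
\]
If a domain omits the fraction $s$, then each of its Poincar\'e duality angles in dimension $p$ satisfies
\[
\theta\ge\Theta(\kappa,s).
\]
For every $s\in(0,1)$, the number $\Theta(\kappa,s)$ is the infimum of these angles over all such domains. If the holonomy of $X$ is irreducible, then $\kappa=p(m-p)/m^2$.
\end{mytheorem}

In particular, Shonkwiler's domains minimize the angles among all domains of the same volume in $\CP^n$ and in $G_2\R^{n+2}$. The same formula \eqref{eqn:sh} gives the optimal bound on every irreducible compact oriented symmetric space. It also extends to K\"ahler manifolds with no symmetry or curvature assumption.

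\begin{mytheorem}\label{thm:kahler}
Let $X$ be K\"ahler and let $p$ be even. If a domain omits the fraction $s$ and the K\"ahler form is exact on $\overline\Omega$, then the domain has a Poincar\'e duality angle in dimension $p$, and the largest one satisfies
\[
\theta_\ell\ge\Theta\big(p(m-p)/m^2,s\big).
\]
For every $s\in(0,1)$ the right side is the infimum of $\theta_\ell$ over all such domains.
\end{mytheorem}

On a general $X$ the volume of $\Omega$ must be replaced by the mass that harmonic forms place on it.

\begin{mytheorem}\label{thm:mass}
Let $M\subset X$ be any domain, and let $s_1\le s_2\le\cdots$ be the eigenvalues of the quadratic form $\omega\mapsto\int_\Omega|\omega|^2$ on $\cH$, relative to the $L^2$ inner product. Then
\[
\tan^2(\theta_i/2)\ge s_i\qquad(1\le i\le \ell).
\]
\end{mytheorem}

Thus small angles force the missing piece to be small, however $M$ is closed up. On a flat torus $s_i=s$ and $\kappa=1/4$, and $\Theta(1/4,s)=2\arctan\sqrt s$. So Theorem~\ref{thm:sym} shows that this bound is optimal for all $m$, $p$ and $s$.

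The second purpose of the paper is to settle Conjecture 3 of \cite{Sh}. Let $Y\subset X$ be a non-empty closed submanifold of codimension $k\ge2$, let $T_r$ be its open $r$-neighborhood, and let $M_r=X-T_r$. The conjecture says that the angles of $M_r$ are $O(r^k)$. In \eqref{eqn:sh} it is $1-\cos\theta$ that has order $r^k$, so the reading suggested by the examples is $\theta=O(r^{k/2})$. Both versions are false. To describe what happens, let $i:Y\to X$ be the inclusion and put
\begin{equation}\label{eqn:KL}
\begin{aligned}
K&:=\{\omega\in\cH: i^*\omega\text{ is exact}\},\\
L&:=\{\omega\in\cH: i^*\!\star\omega\text{ is exact}\},\qquad V:=K\cap L .
\end{aligned}
\end{equation}
Define a filtration $V=V_{-1}\supset V_0\supset V_1\supset\cdots$ by
\begin{align*}
V_0&:=\{\omega\in\cH: i^*\omega=0,\ i^*\!\star\omega=0\},\\
V_j&:=\{\omega\in\cH: |\omega|=O(\rho^j)\}\qquad(j\ge1),
\end{align*}
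where $\rho$ is the distance to $Y$. Finally, define the scales
\[
\eps_{-1}:=\begin{cases}1/\log(1/r)&k=2,\\ (k-2)r^{k-2}&k\ge3,\end{cases}
\qquad \eps_j:=r^{k+2j}\quad(j\ge0).
\]

\begin{mytheorem}\label{thm:tube}
As $r\to0$, the Poincar\'e duality angles of $M_r$ in dimension $p$ converge to those principal angles between $K$ and $L$ which are less than $\pi/2$. Exactly $\dim V$ of them tend to zero. For each $j\ge-1$, exactly $\dim V_j/V_{j+1}$ of them satisfy $\theta^2\sim\mu\,\eps_j$ with $\mu>0$, and the constants $\mu$ are the positive eigenvalues of an explicit quadratic form on $V_j$.
\end{mytheorem}

The quadratic forms are given in Section~\ref{sec:geometry}, where the theorem is restated.

\begin{mycorollary}\label{cor:conj}
\leavevmode
\begin{enumerate}
\item All the angles of $M_r$ in dimension $p$ tend to zero if and only if the orthogonal projections onto $K$ and $L$ commute. This holds whenever the real Euler class of the normal bundle vanishes, in particular when $k$ is odd or $k>\dim Y$. For every even $k$, every number in $(0,\pi/2)$ occurs as the limit of an angle.
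\item Suppose the projections commute. Then the angles are all $O(r^{k/2})$ if and only if $V=V_0$, and all $O(r^k)$ if and only if $V=V_{\lceil k/2\rceil}$. For every $k\ge2$ there are examples with $V\ne V_0$.
\end{enumerate}
\end{mycorollary}

The work following \cite{Sh} of which I am aware concerns its other theme, the Dirichlet-to-Neumann operator on forms (for example \cite{SS,JW}). I know of no earlier results on the size of the angles of these domains beyond \eqref{eqn:sh}. Several ideas are borrowed from other subjects. The test forms in Section~\ref{sec:sym} adapt the Hashin--Shtrikman method for composite materials \cite{HS}. The nearly optimal domains are the coated sphere and coated ellipsoid assemblages of that theory \cite{HS,Ta,Mi}. Lemma~\ref{lem:hyper} is the hypercircle estimate of Prager and Synge \cite{PS}. The filtration $V_j$ parallels the decomposition by order of vanishing which Abatangelo, L\'ena and Musolino \cite{ALM} use for Dirichlet eigenvalues of perforated domains.

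\subsection*{Organizational scheme}
Section~\ref{sec:prelim} expresses the angles of a domain in terms of harmonic forms on $X$ and proves Theorem~\ref{thm:mass}. Section~\ref{sec:sym} proves Theorems~\ref{thm:sym} and~\ref{thm:kahler}. Section~\ref{sec:tube} proves Theorem~\ref{thm:tube} and Corollary~\ref{cor:conj}, and contains the counterexamples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hodge theory and singular values}
Unmarked norms $\|\cdot\|$ and inner products are those of $L^2(X)$. The Laplacian is $\Delta=d\delta+\delta d$, and forms on $M$ are extended by zero. The square-integrable $p$-forms on $X$ decompose orthogonally as
\[
\cE\oplus\cH\oplus c\cE,
\]
where $\cE$ and $c\cE$ are the closures of the exact and the co-exact forms. The differential of a Lipschitz form lies in $\cE$. By Green's formula,
\begin{equation}\label{eqn:ext}
\hp_D(M)\subset\cH\oplus\cE,\qquad \hp_N(M)\subset\cH\oplus c\cE .
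\end{equation}

Two parts of the Hodge--Morrey--Friedrichs theorem will be needed \cite[Chapter 2]{Sch}. First, a smooth closed form on a compact manifold with boundary is exact if and only if it is orthogonal to the Neumann fields. Second, an $L^2$ form on $M$ lies in $\hp_D(M)$ if it is orthogonal to $\delta\gamma$ for every smooth $\gamma$ on $M$, and to $d\psi$ for every smooth $\psi$ whose pullback to $\partial M$ is zero.

The numbers $\cos\theta_i$ are the non-zero singular values of the $L^2$ pairing $\hp_D(M)\times\hp_N(M)\to\R$; see \cite[Section 2.1.3]{Sh}. By the min--max principle, enlarging the norms on the two factors of a pairing cannot increase any singular value. It does not change the number of non-zero ones.

\subsection{The angles of a domain}
For a domain $M\subset X$, let $K$ be the space of $\omega\in\cH$ that are exact on $\overline\Omega$, and let $L$ be the space of $\xi\in\cH$ such that $\star\xi$ is exact on $\overline\Omega$. When $\Omega$ is a thin tube this agrees with \eqref{eqn:KL}.

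A form $\omega\in\cH$ lies in $K$ exactly when it agrees on $\Omega$ with an element of $\cE$. In one direction, extend a primitive to $X$. In the other, \eqref{eqn:ext} applied to $\overline\Omega$ shows that $\omega|_\Omega$ is orthogonal to $\hp_N(\overline\Omega)$.

For $\omega\in K$, let $e(\omega)$ be the element of $\cE$ of least norm that equals $\omega$ on $\Omega$. If $\cE_0$ is the closed subspace of $\cE$ consisting of forms that vanish on $\Omega$, then $e(\omega)$ is characterized by being orthogonal to $\cE_0$. So it is linear in $\omega$. Similarly, for $\xi\in L$ let $c(\xi)=\star^{-1}e(\star\xi)$ be the element of $c\cE$ of least norm that equals $\xi$ on $\Omega$. Put
\[
\omega_D:=\omega-e(\omega),\qquad \xi_N:=\xi-c(\xi).
\]
The Hodge decomposition gives
\begin{equation}\label{eqn:norms}
\begin{gathered}
\langle\omega_D,\xi_N\rangle=\langle\omega,\xi\rangle,\\
\|\omega_D\|^2=\|\omega\|^2+\|e(\omega)\|^2,\qquad
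\|\xi_N\|^2=\|\xi\|^2+\|c(\xi)\|^2 .
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:reduce}
The numbers $\cos\theta_i$ are the non-zero singular values of the $L^2$ pairing $K\times L\to\R$, when $K$ and $L$ carry the norms $\|\omega_D\|$ and $\|\xi_N\|$.
\end{proposition}

\begin{proof}
The forms in $\cH\oplus\cE$ that vanish on $\Omega$ make up the orthogonal sum $\{\omega_D:\omega\in K\}\oplus\cE_0$. By \eqref{eqn:ext}, this sum contains $\hp_D(M)$.

Next, each $\omega_D$ lies in $\hp_D(M)$. It is orthogonal to $\delta\gamma$ for every smooth $\gamma$ on $M$, because $\gamma$ extends smoothly to $X$. If $\psi$ is smooth on $M$ and pulls back to zero on $\partial M$, then by Green's formula the zero extension of $d\psi$ is orthogonal to all smooth co-closed forms on $X$. It therefore lies in $\cE_0$, and is orthogonal to $\omega_D$.

It follows that the orthogonal complement of $\{\omega_D\}$ in $\hp_D(M)$ lies in $\cE_0$, and so is orthogonal to $\hp_N(M)$. Applying the Hodge star, the complement of $\{\xi_N\}$ in $\hp_N(M)$ is orthogonal to $\hp_D(M)$. Discarding these two complements leaves the non-zero singular values unchanged, and \eqref{eqn:norms} finishes the proof.
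\end{proof}

The next lemma allows $e(\omega)$ to be approximated without solving a boundary value problem.

\begin{lemma}\label{lem:hyper}
If $z\in\cE$ equals $\omega\in K$ on $\Omega$, then for every smooth $(p+1)$-form $\gamma$ on $M$,
\[
\|z-e(\omega)\|\le\|z-\delta\gamma\|_{L^2(M)} .
\]
\end{lemma}

\begin{proof}
The form $z_0=z-e(\omega)$ lies in $\cE_0$. It is orthogonal to $e(\omega)$ and, after $\gamma$ is extended to $X$, to $\delta\gamma$. Hence $\|z_0\|^2=\langle z_0,z-\delta\gamma\rangle_{L^2(M)}$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:mass}}
Choose orthonormal families $\alpha_l\in\hp_D(M)$ and $\beta_l\in\hp_N(M)$ with $\langle\alpha_l,\beta_{l'}\rangle=\delta_{ll'}\cos\theta_l$. For a unit vector $x\in\R^i$ put
\[
\alpha=\sum_{l\le i}x_l\alpha_l,\qquad \beta=\sum_{l\le i}x_l\beta_l,\qquad C=\langle\alpha,\beta\rangle\ge\cos\theta_i>0 .
\]
Let $\omega$ and $\xi$ be the harmonic parts of $\alpha$ and $\beta$ on $X$, and let $h=\omega+\xi$. By \eqref{eqn:ext}, $\langle\omega,\xi\rangle=C$, so $\|h\|^2\ge4C$. In particular the linear map $x\mapsto h$ is injective. Since $\alpha+\beta$ is supported in $M$,
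\[
\|h\|^4=\langle\alpha+\beta,h\rangle^2\le(2+2C)\int_M|h|^2 .
\]
Therefore $\int_M|h|^2\ge\frac{2C}{1+C}\|h\|^2$, or equivalently
\[
\int_\Omega|h|^2\le\frac{1-C}{1+C}\,\|h\|^2\le\tan^2(\theta_i/2)\,\|h\|^2 .
\]
This holds on an $i$-dimensional subspace of $\cH$, so $s_i\le\tan^2(\theta_i/2)$. \qed

\section{Poincar\'e duality angles on symmetric spaces and K\"ahler manifolds}\label{sec:sym}

The lower bounds in Theorems~\ref{thm:sym} and~\ref{thm:kahler} are proved first, and then their optimality. Both halves rest on the identity
\begin{equation}\label{eqn:identity}
\Big(1+\frac{s}{t(1-s)}\Big)\Big(1+\frac{s}{(1-t)(1-s)}\Big)=\sec^2\Theta\big(t(1-t),s\big)
\end{equation}
for $0<t<1$. Each side equals $1+s/\big(t(1-t)(1-s)^2\big)$.

\subsection{Cutting off a parallel form}
Let $\chi$ be the indicator function of $\Omega$, and let $u\in H^2(X)$ solve $\Delta u=\chi-s$.

\begin{lemma}\label{lem:parallel}
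Let $\omega$ be a parallel $p$-form with $\|\omega\|=1$. The Hodge decomposition of $\chi\omega$ is
\[
\chi\omega=s\omega+d\delta(u\omega)+\delta d(u\omega).
\]
Moreover,
\[
\|d\delta(u\omega)\|^2=t\,s(1-s),\qquad \|\delta d(u\omega)\|^2=(1-t)\,s(1-s)
\]
for some $t$ between the minimum and the maximum of $|\iota_v\omega|^2/|\omega|^2$ over unit vectors $v$.
\end{lemma}

\begin{proof}
Since $\omega$ is parallel, the Weitzenb\"ock formula gives $\Delta(f\omega)=(\Delta f)\omega$ for every function $f$. This proves the first claim. It also shows that the two squared norms add up to $\|(\chi-s)\omega\|^2=s(1-s)$.

Expand $u=\sum u_\lambda$ in the eigenspaces of $\Delta$. The forms $d\delta(u_\lambda\omega)$ lie in different eigenspaces, and $\delta(u_\lambda\omega)=-\iota_{\nabla u_\lambda}\omega$ is a co-closed eigenform. Hence
\[
\|d\delta(u\omega)\|^2=\sum_\lambda\lambda\,\|\iota_{\nabla u_\lambda}\omega\|^2 .
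\]
Since $|\omega|^2=1/\vol X$, one has $\sum_\lambda\lambda\|\nabla u_\lambda\|^2|\omega|^2=\|\chi-s\|^2/\vol X=s(1-s)$. Comparing the two sums gives the claim about $t$.
\end{proof}

If $\omega$ is parallel and $\omega'\in K$, then $e(\omega')=\omega'$ on $\Omega$, and the lemma gives
\begin{equation}\label{eqn:test}
\langle e(\omega'),d\delta(u\omega)\rangle=\langle e(\omega'),\chi\omega\rangle=\langle\omega',\chi\omega\rangle=s\langle\omega',\omega\rangle .
\end{equation}
In the same way, $\langle c(\xi),\delta d(u\omega)\rangle=s\langle\xi,\omega\rangle$ for $\xi\in L$.

For a non-zero parallel $\omega$, the symmetric tensor
\[
S_\omega(v,v'):=\langle\iota_v\omega,\iota_{v'}\omega\rangle/|\omega|^2
\]
is parallel and has trace $p$. For a unit vector $v$, one has $|v^\flat\wedge\omega|^2/|\omega|^2=1-S_\omega(v,v)$. If the holonomy is irreducible, then $S_\omega$ is $p/m$ times the metric, which proves the last sentence of Theorem~\ref{thm:sym}. The same is true when $\omega$ is a power of a K\"ahler form, because the unitary group is transitive on unit vectors.

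\subsection{The lower bounds}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:sym}]
As $v$ ranges over unit vectors and $\omega$ over non-zero harmonic forms, $S_\omega(v,v)$ fills an interval. The maximum of $t(1-t)$ on this interval is $\kappa$.

Choose an orthonormal basis $\omega_i$ of $\cH$ that diagonalizes the quadratic form $\|d\delta(u\omega)\|^2$. By Lemma~\ref{lem:parallel} it also diagonalizes $\|\delta d(u\omega)\|^2$, and the corresponding numbers $t_i$ satisfy $t_i(1-t_i)\le\kappa$.

Let $\omega=\sum a_i\omega_i\in K$ and $\xi=\sum b_i\omega_i\in L$. By \eqref{eqn:test}, $a_i=0$ if $t_i=0$, and $b_i=0$ if $t_i=1$. So only the indices with $0<t_i<1$ contribute to $\langle\omega,\xi\rangle$. Summing over these indices, Bessel's inequality, \eqref{eqn:test} and \eqref{eqn:norms} give
\[
\|\omega_D\|^2\ge\sum a_i^2\Big(1+\frac{s}{t_i(1-s)}\Big),\qquad
\|\xi_N\|^2\ge\sum b_i^2\Big(1+\frac{s}{(1-t_i)(1-s)}\Big).
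\]
By the Cauchy--Schwarz inequality and \eqref{eqn:identity},
\[
\|\omega_D\|\,\|\xi_N\|\ge\sum|a_ib_i|\sec\Theta\big(t_i(1-t_i),s\big)\ge|\langle\omega,\xi\rangle|\sec\Theta(\kappa,s).
\]
Now apply Proposition~\ref{prop:reduce}.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:kahler}]
Let $\eta$ be the K\"ahler form, let $\omega_0=\eta^{p/2}/\|\eta^{p/2}\|$, and let $t=p/m$. Both $\omega_0$ and $\star\omega_0$ are multiples of positive powers of $\eta$, so $\omega_0\in K\cap L$. By Lemma~\ref{lem:parallel} and \eqref{eqn:test},
\[
\|\omega_D\|^2\ge\|\omega\|^2+\frac{s\langle\omega,\omega_0\rangle^2}{t(1-s)},\qquad
\|\xi_N\|^2\ge\|\xi\|^2+\frac{s\langle\xi,\omega_0\rangle^2}{(1-t)(1-s)}
\]
for $\omega\in K$ and $\xi\in L$. For the smaller norms on the right, the pairing is the orthogonal sum of its restrictions to $\R\omega_0\times\R\omega_0$ and to $(K\cap\omega_0^\perp)\times(L\cap\omega_0^\perp)$. By \eqref{eqn:identity}, one of its $\ell$ non-zero singular values is $\cos\Theta(t(1-t),s)$. The smallest non-zero singular value for the true norms is therefore at most this number.
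\end{proof}

\subsection{Nearly optimal domains}
The building block is the classical pair of confocal ellipsoids \cite{Ta,Mi}. The proof is included for completeness.

\begin{lemma}\label{lem:ellipsoid}
Let $0<s<1$ and let $A$ be a positive definite symmetric matrix of trace $1$. There are concentric closed ellipsoids $E'\subset\operatorname{int}E$ in $\R^m$ with $\vol E'=s\vol E$, and a $C^{1,1}$ function $u_0$ vanishing outside $E$, such that
\[
\Delta u_0=\chi_{E'}-s\chi_E,\qquad \operatorname{Hess}u_0=-(1-s)A\ \text{ in }E'.
\]
\end{lemma}

\begin{proof}
Assume that $A$ is diagonal. Take $x_i>0$ with $\prod(1+x_i)=s^{-2}$. Let $E'$ and $E$ have squared semi-axes $1/x_i$ and $1+1/x_i$. With $P(\lambda)=\prod(1+\lambda x_i)^{1/2}$, put
\[
u_0(y)=\frac14\int_0^1\Big(1-\sum_i\frac{x_iy_i^2}{1+\lambda x_i}\Big)_+\frac{d\lambda}{P(\lambda)} .
\]
This function is $C^{1,1}$ and vanishes outside $E$. For $y\in E-E'$, let $\lambda(y)$ be the zero of the bracket. Implicit differentiation gives $\sum_i x_iy_i\,\partial_i\lambda/(1+\lambda x_i)=2$. Also $\sum_i x_i/(1+\lambda x_i)=2P'/P$. Consequently
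\[
\sum_i\partial_i^2u_0=\Big(\frac1{P(1)}-\frac1{P(\lambda(y))}\Big)+\frac1{P(\lambda(y))}=s\quad\text{in }E-E'.
\]
In $E'$ the Hessian is diagonal, with entries $-(1-s)a_i$, where
\[
a_i=\frac1{2(1-s)}\int_0^1\frac{x_i}{1+\lambda x_i}\,\frac{d\lambda}{P(\lambda)},\qquad\sum a_i=1 .
\]
Now allow $x_i\ge0$. In the coordinates $\log(1+x_i)$ the admissible $x$ form a simplex. The continuous map $x\mapsto a$ to the standard simplex has $a_i=0$ exactly when $x_i=0$. A map preserving all faces has degree one, so every $a$ with positive entries comes from some $x$ with positive entries.
\end{proof}

A symmetric endomorphism $A$ of $TX$ acts on forms by $\widehat A=\sum A_{il}\,dy_i\wedge\iota_{\partial_l}$, in an orthonormal frame. Note that $\star\widehat A=(\tr A-\widehat A)\star$.

\begin{proposition}\label{prop:sharp}
Let $A$ be parallel and positive definite with trace $1$. Suppose that $\widehat A\omega=t\omega$ for all $\omega$ in a non-zero subspace $W\subset\cH$. For any $s\in(0,1)$ and $\epsilon>0$ there is a domain omitting the fraction $s$, with $\overline\Omega$ a finite disjoint union of topological balls, which has at least $\dim W$ angles smaller than $\Theta(t(1-t),s)+\epsilon$.
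\end{proposition}

\begin{proof}
The hypotheses force $0<t<1$. Fix $s'\in(s,1)$ and apply Lemma~\ref{lem:ellipsoid} to $s'$ and $A$, whose eigenvalues are constant. In normal coordinates at a point $x$ that diagonalize $A$, call $Q=RE$ a cell of size $R$, and call $Q'=RE'$ its core. Cells have bounded eccentricity. By Vitali's covering theorem, for each $R_0>0$ there are finitely many disjoint cells of size at most $R_0$ that cover all but a fraction $R_0$ of the volume of $X$. As $R_0\to0$, the cores occupy a fraction tending to $s'$.

Let $\omega\in W$ have norm $1$. On a cell, let $w$ be the form with constant coefficients that equals $\omega$ at $x$. Let $u_R(y)=R^2u_0(y/R)$, and let $\delta_0$ be the Euclidean co-differential. Then
\[
d\delta_0(u_Rw)=(1-s')\widehat Aw=t(1-s')w\quad\text{on }Q'.
\]
This form has Euclidean mean zero on $Q$ and is orthogonal to $\delta_0d(u_Rw)$. In the Euclidean metric, therefore,
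\[
\int_Q|d\delta_0(u_Rw)|^2=\int_Q\big\langle d\delta_0(u_Rw),(\chi_{Q'}-s')w\big\rangle=t\,s'(1-s')\,|w|^2\vol Q .
\]
The closed form $\omega-w$ is $O(R)$ on $Q$, so it has a primitive $\psi=O(R^2)$. Take a cutoff $\zeta$ supported in $Q$, equal to $1$ on $Q'$, with $d\zeta=O(1/R)$. The form
\[
z_Q=d\Big(\frac{\delta_0(u_Rw)}{t(1-s')}+\zeta\psi\Big)\in\cE
\]
is supported in $Q$, equals $\omega$ on $Q'$, and satisfies
\[
\|z_Q\|^2=\Big(\frac{s'|\omega(x)|^2}{t(1-s')}+O(R)\Big)\vol Q .
\]

For small $R_0$, shrink the cores by a common factor until they occupy exactly the fraction $s$, and let $\Omega$ be the union of their interiors. Then $K=L=\cH$. Comparison with $\sum_Qz_Q$, and the same argument for $\star\omega$, give
\[
\|e(\omega)\|^2\le\frac{s'}{t(1-s')}+O(R_0),\qquad
\|c(\omega)\|^2\le\frac{s'}{(1-t)(1-s')}+O(R_0),
\]
uniformly over unit $\omega\in W$. Take $s'$ close to $s$ and then $R_0$ small. The claim follows from \eqref{eqn:identity}, Proposition~\ref{prop:reduce} and the min--max principle.
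\end{proof}

Let $I$ be the identity of $TX$. Taking $A=I/m$ and $W=\cH$ completes the proof of Theorem~\ref{thm:kahler}. It also completes that of Theorem~\ref{thm:sym} when $\kappa=p(m-p)/m^2$.

For the general case of Theorem~\ref{thm:sym}, choose $\omega_0\in\cH$ and a unit vector $v$ such that $t_0=S_{\omega_0}(v,v)$ satisfies $t_0(1-t_0)=\kappa$. The spectral projections of $S_{\omega_0}$ are parallel. A suitable non-negative combination $A_0$ of them has trace $1$ and satisfies
\[
\langle\widehat A_0\omega_0,\omega_0\rangle/\|\omega_0\|^2=\tr(A_0S_{\omega_0})=t_0 .
\]
The symmetric operator $\widehat A_0$ preserves $\cH$, which is the space of parallel $p$-forms. So it has an eigenform $\omega\in\cH$ whose eigenvalue $t_1$ is such that $t_0$ lies between $p/m$ and $t_1$. For $0\le\tau<1$, the endomorphism $A=(1-\tau)I/m+\tau A_0$ is positive definite, and $\widehat A\omega=\big((1-\tau)p/m+\tau t_1\big)\omega$. These eigenvalues come arbitrarily close to $t_0$. Proposition~\ref{prop:sharp} with $W=\R\omega$ now completes the proof of Theorem~\ref{thm:sym}. \qed

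\subsection{Cases of equality}
In the two examples of \cite{Sh}, the hypersurfaces at distance $t\in(0,\pi/2)$ from the core of $M$ have volumes proportional to $\sin t\cos^{2n-1}t$ and to $\sin t\cos^{n-1}t$. The hole is the region $t>\pi/2-r$. So the omitted fractions are $\sin^{2n}r$ and $\sin^nr$, and \eqref{eqn:sh} is equality in Theorem~\ref{thm:sym}. (For the reducible space $G_2\R^4$ and $p=2$, the value of $\kappa$ is still $p(m-p)/m^2=1/4$.)

These minimizers are not unique. In the setting of Lemma~\ref{lem:parallel}, suppose that $0<t<1$ and that $d\delta(u\omega)$ is a constant multiple of $\omega$ on $\Omega$. Pairing with $\chi\omega$ shows that the constant is $t(1-s)$. Then $\delta d(u\omega)=(1-t)(1-s)\omega$ on $\Omega$. Using these two forms as competitors for $e(\omega)$ and $c(\omega)$ produces an angle at most $\Theta(t(1-t),s)$.

For $\omega$ a power of the K\"ahler form $\eta$, this condition holds if $dd^cu$ is a constant multiple of $\eta$ on $\Omega$. Now let $\Omega$ be a tube around $\mathbb{RP}^n\subset\CP^n$, with $n\ge2$. The functions $u$ and $\Phi=\log\big(\sum|z_l|^2/|\sum z_l^2|\big)$ are $SO(n+1)$-invariant, and $dd^c\Phi$ is a non-zero multiple of $\eta$ on $\Omega$. For a suitable constant $C$, the function $u-C\Phi$ is harmonic on $\Omega$. It is constant on the orbit $\partial\Omega$, hence constant. So the complement of this tube is also a minimizer. I have not classified all minimizers.

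\section{Poincar\'e duality angles on complements of tubes}\label{sec:tube}

In this section $\Omega=T_r$. The submanifold $Y$ need not be connected or orientable.

\subsection{The geometric situation}\label{sec:geometry}
Fix $R>0$ such that the normal exponential map identifies $\overline{T_R}$ with a disk bundle $\pi:\overline{T_R}\to Y$. Assume $r<R/2$. A local orthonormal frame of the normal bundle gives Fermi coordinates $(x,y)$, with $x\in Y$, $y\in\R^k$ and $\rho=|y|$. The volume element is $(1+O(\rho))\,dy\,d\!\vol_Y$.

Parallel transport along normal geodesics lets a form on the tube be regarded as a function of $(x,y)$ with values in $\Lambda T^*_xX$. Say that it has \emph{type} $b$ if each of its terms contains $b$ of the normal covectors $dy_l$. The Hodge star takes type $b$ to type $k-b$. Define the fiberwise operators
\[
d_y=\sum dy_l\wedge\partial_{y_l},\quad \delta_y=-\sum\iota_l\,\partial_{y_l},\quad
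\iota_y=\sum y_l\,\iota_l,\quad y^\flat=\sum y_l\,dy_l ,
\]
where $\iota_l$ is contraction with the $l$th normal vector. The differences $d-d_y$ and $\delta-\delta_y$ are sums of terms of the kinds $O(\rho)\partial_y$, $O(1)\partial_x$ and $O(1)$. So if $w$ is smooth off $Y$ and homogeneous of degree $\lambda$ in $y$, then
\begin{equation}\label{eqn:leading}
dw=d_yw+O(\rho^\lambda),\qquad \delta w=\delta_yw+O(\rho^\lambda).
\end{equation}
The Poincar\'e lemma along the fibers will be used in the following form: a closed form on $T_R$ which pulls back to zero on $Y$ and is $O(\rho^l)$ has a smooth primitive which is $O(\rho^{l+1})$.

For $j\ge0$ and $\omega\in V_j$, write $\omega=\omega_j+O(\rho^{j+1})$, where $\omega_j$ is a homogeneous polynomial of degree $j$ in $y$. Let $\omega_{j,b}$ be its part of type $b$. Taking the lowest order terms in $d\omega=0$ and $\delta\omega=0$ gives
\[
d_y\omega_{j,b}=0,\qquad\delta_y\omega_{j,b}=0 .
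\]
Moreover $\omega_{j,0}=\omega_{j,k}=0$. For $j=0$ this is the definition of $V_0$. For $j\ge1$ the two equations make these components independent of $y$, hence zero. Define
\[
q_j(\omega):=\sum_{b=1}^{k-1}\frac{(k+2j)^2}{(j+b)(j+k-b)}\int_Y\int_{|y|<1}|\omega_{j,b}|^2\,dy\,d\!\vol_Y .
\]
For $\omega\in V_{-1}$, let $\varphi$ and $\varphi'$ be the primitives on $Y$ of $i^*\omega$ and $i^*\!\star\omega$ with least $L^2$ norm, and define
\[
q_{-1}(\omega):=\vol S^{k-1}\,\big(\|\varphi\|^2_{L^2(Y)}+\|\varphi'\|^2_{L^2(Y)}\big).
\]
For each $j\ge-1$, the quadratic form $q_j$ is non-negative on $V_j$ and has kernel $V_{j+1}$. A harmonic form on $X$ that vanishes to infinite order at a point is zero \cite{AKS}, so $V_j=0$ for large $j$.

\begin{theoremtube}
Let $\bar\theta_1\le\dots\le\bar\theta_\ell$ be the principal angles between $K$ and $L$ that are less than $\pi/2$. For small $r$, the manifold $M_r$ has exactly $\ell$ Poincar\'e duality angles in dimension $p$, and
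\[
0\le\cos\bar\theta_i-\cos\theta_i(r)=O(\eps_{-1}).
\]
The $\dim V$ angles that tend to zero correspond bijectively, with multiplicity, to the pairs $(j,\mu)$ in which $j\ge-1$ and $\mu$ is a positive eigenvalue of $q_j$ relative to the $L^2$ inner product on $V_j$. The angle corresponding to $(j,\mu)$ satisfies
\[
\theta(r)^2=\mu\,\eps_j\,(1+o(1)).
\]
\end{theoremtube}

\subsection{The flat model}
Fix a fiber. Let $w$ be a homogeneous polynomial form of degree $j\ge0$ and type $b$, with $1\le b\le k-1$ and $d_yw=\delta_yw=0$. Put
\[
a=j+b,\qquad a'=j+k-b,\qquad h=a+a'=k+2j .
\]
Split $w=w^t+w^n$, where $w^n=d\rho\wedge\iota_{\partial_\rho}w$. Euler's identity gives $d_y\iota_yw=aw$ and $\delta_y(y^\flat\wedge w)=-a'w$. It follows that
\begin{equation}\label{eqn:sigma}
\sigma(w):=\rho^{-h}(aw^t-a'w^n)=d_y(\rho^{-h}\iota_yw)=\delta_y(\rho^{-h}y^\flat\wedge w).
\end{equation}
Thus $\sigma(w)$ has type $b$ and is annihilated by $d_y$ and $\delta_y$. Its coefficients are harmonic functions, homogeneous of degree $-k-j$. On spheres they are therefore spherical harmonics of degree $j+2$, whereas the coefficients of $w$ are spherical harmonics of degree $j$.

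Let $J=\int_{|y|<1}|w|^2$, so that $\int_{|y|=1}|w|^2=hJ$. Green's formula gives
\[
aJ=\int_{|y|<1}\langle d_y\iota_yw,w\rangle=\int_{|y|=1}|w^n|^2 .
\]
Hence $\int_{|y|=1}|w^t|^2=a'J$ and $\int_{|y|=1}|\sigma(w)|^2=haa'J$. Integrating in $\rho$,
\begin{equation}\label{eqn:model}
\int_{|y|<r}|w|^2+\int_{r<|y|<R}\Big|\frac{r^h\sigma(w)}{a}\Big|^2
=r^hJ\Big(1+\frac{a'}{a}\big(1-(r/R)^h\big)\Big)\sim\frac ha\,r^hJ .
\end{equation}

\subsection{Finding harmonic fields}
The next step is to find $e(\omega)$, and with it the Dirichlet field $\omega_D$, to leading order. For $j\ge0$ and $\omega\in V_j$, define
\[
U_j(\omega):=\begin{cases}\omega_j&\rho<r,\\[2pt]
r^{k+2j}\sum_b\sigma(\omega_{j,b})/(j+b)&r<\rho<R.\end{cases}
\]
Let $\tilde\eps=\big(\int_r^R\rho^{1-k}d\rho\big)^{-1}$, so that $\tilde\eps\sim\eps_{-1}$. For $\omega\in K$, with $\varphi$ the least primitive of $i^*\omega$, define
\[
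U_{-1}(\omega):=\begin{cases}0&\rho<r,\\
-\tilde\eps\,\rho^{1-k}\,d\rho\wedge\varphi&r<\rho<R.\end{cases}
\]
All these forms are extended by zero outside $T_R$.

\begin{proposition}\label{prop:profile}
Let $\omega\in V_j$ with $j\ge0$, or let $\omega\in K$ and $j=-1$. Then
\[
\|e(\omega)-U_j(\omega)\|^2=o(\eps_j).
\]
\end{proposition}

\begin{proof}
Write $U=U_j(\omega)$. By Lemma~\ref{lem:hyper}, it is enough to find $z\in\cE$ equal to $\omega$ on $T_r$, and a smooth form $\gamma$ on $M_r$, such that
\[
\|z-U\|^2=o(\eps_j),\qquad\|\delta\gamma-U\|^2_{L^2(M_r)}=o(\eps_j).
\]
Fix a smooth cutoff $\zeta(\rho)$ that equals $1$ for $\rho\le R/2$ and vanishes for $\rho$ near and beyond $R$.

\smallskip
\textbf{Case 1: $j\ge0$.} Put $h=k+2j$ and $\psi_0=\sum_b\iota_y\omega_{j,b}/(j+b)$. By \eqref{eqn:leading}, the closed form $\omega-d\psi_0$ is $O(\rho^{j+1})$. So it equals $d\psi_1$ with $\psi_1=O(\rho^{j+2})$. Set
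\[
z=d\Big(\zeta\,\min\{1,(r/\rho)^h\}\,(\psi_0+\psi_1)\Big),\qquad
\gamma=r^h\zeta\rho^{-h}\sum_b\frac{y^\flat\wedge\omega_{j,b}}{j+b}.
\]
On $T_r$ one has $z=\omega=U+O(r^{j+1})$, which contributes $O(r^{h+2})$ to $\|z-U\|^2$. For $r<\rho<R$, equations \eqref{eqn:leading} and \eqref{eqn:sigma} show that both $z-U$ and $\delta\gamma-U$ are $O(r^h\rho^{j+1-h})$. Since $h\ge2$, their squared norms on $M_r$ are at most a constant times
\[
r^{2h}\int_r^R\rho^{1-h}\,d\rho\le r^{h+2}\log(R/r)=o(r^h).
\]

\smallskip
\textbf{Case 2: $j=-1$.} The probability measures $\tilde\eps\rho^{1-k}d\rho$ on $[r,R]$ concentrate at $0$ as $r\to0$. Therefore
\begin{equation}\label{eqn:small}
\tilde\eps^{\,2}\int_r^R\rho^{3-k}\,d\rho=o(\tilde\eps).
\end{equation}
In other words, a form of size $O(\tilde\eps\rho^{2-k})$ on $T_R-T_r$ has squared norm $o(\tilde\eps)$.

The closed form $\omega-d\pi^*\varphi$ pulls back to zero on $Y$, so it equals $d\psi$ with $\psi=O(\rho)$. Let $f(\rho)=\tilde\eps\int_{\max(\rho,r)}^Rt^{1-k}dt$ for $\rho\le R$, and $f=0$ beyond. Let $\zeta_r$ be a cutoff equal to $1$ on $T_r$ and supported in $T_{2r}$, with $d\zeta_r=O(1/r)$. Set
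\[
z=d(f\pi^*\varphi+\zeta_r\psi)=df\wedge\pi^*\varphi+f\,\pi^*d\varphi+d(\zeta_r\psi).
\]
Then $z=\omega$ on $T_r$. The first term vanishes on $T_r$ and equals $U+O(\tilde\eps\rho^{2-k})$ on $T_R-T_r$. The second has squared norm $o(\tilde\eps)$, by \eqref{eqn:small} and Hardy's inequality
\[
\int_0^Rf^2\rho^{k-1}d\rho\le\frac4{k^2}\int_0^R(f')^2\rho^{k+1}d\rho .
\]
The third is bounded and supported in $T_{2r}$, so its squared norm is $O(r^k)=o(\tilde\eps)$.

It remains to find $\gamma$. If $\varphi=0$, take $\gamma=0$. Otherwise, orient $Y$ and its normal bundle locally, compatibly with $X$. The least primitive is co-exact, say $\varphi=\delta_Y\tau_0$. So $\star_Y\varphi=d\tau$ with $\tau=\pm\star_Y\tau_0$.

Let $Dy_l=dy_l+\sum_{l'}\Gamma_{ll'}y_{l'}$ be the vertical $1$-forms of the normal connection. Consider the angular form
\[
\Xi=\rho^{-k}\sum_l(-1)^{l-1}y_l\,Dy_1\wedge\dots\wedge\widehat{Dy_l}\wedge\dots\wedge Dy_k .
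\]
It depends on the frame only through its orientation. Reversing that orientation changes the signs of both $\Xi$ and $\tau$, so $\Xi\wedge\pi^*\tau$ is defined on all of $T_R-Y$. One has
\[
\Xi=\rho^{1-k}\iota_{\partial_\rho}(dy_1\wedge\dots\wedge dy_k)+O(\rho^{2-k}),\qquad d\Xi=O(\rho^{2-k}).
\]
To see the second estimate over a given point of $Y$, choose a frame with $\Gamma=0$ at that point. The Euclidean angular form is closed, so the only terms left in $d\Xi$ are those containing $d(Dy_l)$. That form is the normal curvature applied to $y$, which is $O(\rho)$. It follows that
\[
d\big(\tilde\eps\,\zeta\,\Xi\wedge\pi^*\tau\big)=\pm\tilde\eps\,\Xi\wedge\pi^*\!\star_Y\!\varphi+O(\tilde\eps\rho^{2-k})=\pm\star U+O(\tilde\eps\rho^{2-k})
\]
on $T_R-T_r$, with signs depending only on $m$, $k$ and $p$. For the appropriate sign, $\gamma=\pm\star(\tilde\eps\,\zeta\,\Xi\wedge\pi^*\tau)$ satisfies $\delta\gamma=U+O(\tilde\eps\rho^{2-k})$ there. Now \eqref{eqn:small} finishes the proof.
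\end{proof}

\subsection{Computing the Poincar\'e duality angles}

\begin{lemma}\label{lem:gram}
For $j,j'\ge-1$, $\omega\in V_j$ and $\omega'\in V_{j'}$,
\[
\langle e(\omega),e(\omega')\rangle+\langle c(\omega),c(\omega')\rangle=
\begin{cases}\eps_j\big(q_j(\omega,\omega')+o(1)\big)&j=j',\\[2pt]
o\big(\sqrt{\eps_j\eps_{j'}}\big)&j\ne j'.\end{cases}
\]
\end{lemma}

\begin{proof}
One has $\|U_j(\omega)\|^2=O(\eps_j)$, and $U_j(\omega)$ is $O(\eps_j)$ outside any fixed neighborhood of $Y$. Hence $\int\rho\,|U_j(\omega)|^2=o(\eps_j)$. By this and Proposition~\ref{prop:profile}, it suffices to compute the inner products of the forms $U_j$ with respect to the measure $dy\,d\!\vol_Y$.

On a normal sphere of radius less than $r$, the coefficients of $U_j$ are spherical harmonics of degree $j$, or zero if $j=-1$. On a larger normal sphere they have degree $j+2$, and this includes $j=-1$. So $U_j(\omega)$ and $U_{j'}(\omega')$ are orthogonal when $j\ne j'$.

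For $j=-1$, direct integration gives $\|e(\omega)\|^2=\eps_{-1}\big(\vol S^{k-1}\|\varphi\|^2_{L^2(Y)}+o(1)\big)$. For $j\ge0$, different types are pointwise orthogonal, and \eqref{eqn:model} gives
\[
\|e(\omega)\|^2=r^{h}\Big(\sum_b\frac{h}{j+b}\int_Y\int_{|y|<1}|\omega_{j,b}|^2+o(1)\Big),\qquad h=k+2j .
\]
The Hodge star preserves the filtration. So the same statements hold for $c(\omega)=\star^{-1}e(\star\omega)$, with $\varphi'$ in place of $\varphi$ and $h/(j+k-b)$ in place of $h/(j+b)$. Since
\[
\frac h{j+b}+\frac h{j+k-b}=\frac{h^2}{(j+b)(j+k-b)},
\]
adding and polarizing proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tube}]
The spaces $K$ and $L$ do not depend on $r$. By Proposition~\ref{prop:profile}, $\|e(\omega)\|^2$ and $\|c(\xi)\|^2$ are $O(\eps_{-1})$ for $\omega\in K$ and $\xi\in L$. So the norms in Proposition~\ref{prop:reduce} exceed the $L^2$ norms by a factor $1+O(\eps_{-1})$. This proves the statements about $\ell$ and $\bar\theta_i$.

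For the rates, consider the quadratic form on $K\oplus L$ given by
\[
F_r(\omega,\xi):=\|\omega_D-\xi_N\|^2=\|\omega-\xi\|^2+\|e(\omega)\|^2+\|c(\xi)\|^2 .
\]
By Proposition~\ref{prop:reduce}, its eigenvalues relative to $\|\omega_D\|^2+\|\xi_N\|^2$ are the numbers $1\pm\cos\theta_i$, and possibly $1$. Using $\|\omega\|^2+\|\xi\|^2$ instead changes each eigenvalue by a factor $1+o(1)$.

Decompose $K\oplus L$ orthogonally as $\bigoplus_{j\ge-2}W_j$. Here, for $j\ge-1$,
\[
W_j=\{(\omega,\omega):\omega\in V_j\cap V_{j+1}^\perp\},
\]
and $W_{-2}$ is the orthogonal complement of their sum. Put $\eps_{-2}=1$. Let $Q_{-2}(\omega,\xi)=\|\omega-\xi\|^2$, and let $Q_j(\omega,\omega)=q_j(\omega)$ for $j\ge-1$. Each $Q_j$ is positive definite on $W_j$.

Multiply a fixed basis of each $W_j$ by $\eps_j^{-1/2}$. In the resulting basis the matrix of $F_r$ converges to the block diagonal matrix $\bigoplus Q_j$. For the blocks with $j,j'\ge-1$, this is Lemma~\ref{lem:gram}. For the blocks involving $W_{-2}$, it holds because $e$ and $c$ tend to zero on $K$ and $L$, and are $O(\sqrt{\eps_j})$ on $V_j$. The limit is positive definite, so
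\[
F_r\Big(\sum w_j\Big)=(1+o(1))\sum\eps_jQ_j(w_j)
\]
uniformly in $w_j\in W_j$.

By the min--max principle, the eigenvalues of $F_r$ are asymptotic to those of $\bigoplus\eps_jQ_j$. The ones coming from $W_{-2}$ are bounded away from zero. The vector $(\omega,\omega)$ has squared norm $2\|\omega\|^2$, so the others are $\mu\eps_j/2$, with $\mu$ a positive eigenvalue of $q_j$. Finally, $1-\cos\theta\sim\theta^2/2$ as $\theta\to0$.
\end{proof}

As a check, take the examples of \cite{Sh} and let $\omega$ be a power of the K\"ahler form. Then $j=0$, and $\omega_0$ has the single type $b=pk/m$. The theorem gives $\theta^2\sim m^2s/(p(m-p))$, in agreement with \eqref{eqn:sh}.

\subsection{Examples}\label{sec:examples}

\subsubsection{Angles that do not tend to zero}
Let $k$ be even, let $X=S^k(1)\times S^k(\lambda)$, let $Y$ be the diagonal, and let $p=k$. Let $\omega_1$ and $\omega_2$ be the volume forms of the two factors, normalized to have integral $1$. Then $\|\omega_1\|^2=\lambda^k$ and $\|\omega_2\|^2=\lambda^{-k}$. The space $K$ is spanned by $\omega=\omega_1-\omega_2$, and $L$ is spanned by $\star\omega$. So there is one angle, and
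\[
\lim_{r\to0}\cos\theta(r)=\frac{\big|\int_X\omega\wedge\omega\big|}{\|\omega\|^2}=\frac2{\lambda^k+\lambda^{-k}} .
\]
For $k=2$ and $\lambda=1$ this is, up to scale and a reflection, the example $G_2\R^4$ of \cite{Sh}. Any change in the ratio of the two radii makes the limiting angle positive.

\subsubsection{Slow decay}
Let $X=\R^{k+1}/\mathbb Z^{k+1}$, let $Y$ be a circle of radius $\lambda<1/2$ in the $x_1x_2$-plane, and let $p=1$. Then $K=L=\cH$. The space $V_0$ is spanned by $dx_3,\dots,dx_{k+1}$, and $V_1=0$. The least primitives of $i^*dx_1$ and $i^*dx_2$ are orthogonal and have squared norm $\pi\lambda^3$. So two angles satisfy
\[
\theta^2\sim\pi\lambda^3\vol S^{k-1}\cdot\eps_{-1},
\]
and the other $k-1$ have order $r^{k/2}$. For a circle in the $3$-torus, the three squared angles are asymptotic to
\[
\frac{2\pi^2\lambda^3}{\log(1/r)},\qquad\frac{2\pi^2\lambda^3}{\log(1/r)},\qquad8\pi^2\lambda r^2 .
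\]

\subsubsection{Fast decay}
Let $X$ be a surface of genus $g\ge1$, let $Y$ be a point, and let $p=1$. Then $V_0=\cH$ consists of the real parts of holomorphic $1$-forms. The quotient $V_j/V_{j+1}$ has dimension $2$ if $j+1$ is a Weierstrass gap at the point, and is zero otherwise. So the $2g$ angles have orders $r^{n_1},\dots,r^{n_g}$, each occurring twice, where $n_1<\dots<n_g$ is the gap sequence.

\subsection{The proof of Corollary~\ref{cor:conj}}
Two orthogonal projections commute exactly when all principal angles between their ranges are $0$ or $\pi/2$. So the criteria in both parts can be read off from Theorem~\ref{thm:tube}. The examples are the first two in Section~\ref{sec:examples}.

It remains to treat the Euler class. Identify $\cH$ with $H^p(X;\R)$. Then $L^\perp$ is the annihilator, under Poincar\'e duality, of the kernel of $i^*:H^{m-p}(X;\R)\to H^{m-p}(Y;\R)$. It is therefore the image of the Gysin map $i_!$, which is defined on $H^{p-k}(Y)$ with coefficients in the real orientation bundle. Up to sign, $i^*i_!$ is the cup product with the Euler class of the normal bundle. If that class vanishes, then $L^\perp\subset K$, and the two projections commute. \qed

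\begin{thebibliography}{ALM22}

\bibitem[ALM22]{ALM} L.~Abatangelo, C.~L\'ena and P.~Musolino, \emph{Ramification of multiple eigenvalues for the Dirichlet-Laplacian in perforated domains}, J. Funct. Anal. \textbf{283} (2022), 109718. Corrigendum, arXiv:2606.03996.

\bibitem[AKS62]{AKS} N.~Aronszajn, A.~Krzywicki and J.~Szarski, \emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark. Mat. \textbf{4} (1962), 417--453.

\bibitem[HS62]{HS} Z.~Hashin and S.~Shtrikman, \emph{A variational approach to the theory of the effective magnetic permeability of multiphase materials}, J. Appl. Phys. \textbf{33} (1962), 3125--3131.

\bibitem[JW26]{JW} Y.~Jin and Z.~Wang, \emph{A geometric Calder\'on problem for differential forms}, arXiv:2611.24903.

\bibitem[Mil02]{Mi} G.~W. Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.

\bibitem[PS47]{PS} W.~Prager and J.~L. Synge, \emph{Approximations in elasticity based on the concept of function space}, Quart. Appl. Math. \textbf{5} (1947), 241--269.

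\bibitem[Sch95]{Sch} G.~Schwarz, \emph{Hodge Decomposition: A Method for Solving Boundary Value Problems}, Lecture Notes in Math. 1607, Springer, 1995.

\bibitem[SS13]{SS} V.~Sharafutdinov and C.~Shonkwiler, \emph{The complete Dirichlet-to-Neumann map for differential forms}, J. Geom. Anal. \textbf{23} (2013), 2063--2080.

\bibitem[Sho09]{Sh} C.~Shonkwiler, \emph{Poincar\'e duality angles for Riemannian manifolds with boundary}, arXiv:0909.1967.

\bibitem[Tar85]{Ta} L.~Tartar, \emph{Estimations fines des coefficients homog\'en\'eis\'es}, Ennio De Giorgi Colloquium (Paris, 1983), Res. Notes in Math. 125, Pitman, 1985, 168--187.

\end{thebibliography}

\end{document}
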